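# Linear Sketches Preserve Differential Privacy Without Added Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Blocki, Blum, Datta and Sheffet showed that a Gaussian Johnson-Lindenstrauss (JL) transform of a matrix with large singular values is differentially private as it stands. We show that, once a few records may be deleted, linearity alone suffices. Take any linear statistic with values in any abelian group, and any database on whose subsets the statistic takes $2^b$ values. One can secretly delete $\tilde O(b/\epsilon^2)$ records and publish the *exact* statistic of the rest with $(\epsilon,\delta)$-differential privacy. For every linear statistic, the dependence on $b$ is optimal up to logarithmic factors.

In particular, any $k$ counting queries can be answered exactly on a subpopulation that omits $\tilde O(k/\epsilon^2)$ people. The theorem also covers the $\pm1$ transform, CountSketch and sparse JL, with deletions that are independent of the random matrix. Under the Learning with Errors assumption, the deletions cannot in general be found in polynomial time.

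For continuous entries we give an efficient counterpart. If no row of the input has large leverage, then a projection with uniform entries, dense or sparse, is private with no deletions, at the Gaussian rate. In the dense case the bound does not depend on the dimension. This answers a question of Blocki et al.

## 1 Introduction

Many of the summaries that a data curator publishes are sums over individuals. Contingency tables, covariance matrices, cut values and random projections all have this form. The usual way to publish a sum with differential privacy [DMNS06] is to add noise. The result may then describe no group of actual people, and it may violate identities that all the records satisfy.

Blocki, Blum, Datta and Sheffet [BBDS12] proposed another route: change the input slightly and run an existing algorithm untouched. They proved that this works for the Gaussian JL transform. They conjectured that uniform entries would also work, and asked about sparse transforms. Behind both questions is a broader one. *Which summaries can be made private in this way, and why?*

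Our main result is that all linear summaries can, and that the only change needed is to leave a few people out.

**Main Theorem** (Theorems 3.1, 3.2 and 3.5). *Let $\phi$ map records into an abelian group. For a database $D$ of at most $n$ records, let $2^{b}$ be the number of distinct sums $\sum_{x\in S}\phi(x)$ over $S\subseteq D$. There is a randomized rule for choosing $S\subseteq D$ such that publishing $\sum_{x\in S}\phi(x)$ is $(\epsilon,\delta)$-differentially private and, with probability at least $1-\delta$,*
$$|D\setminus S|=O\!\left(\frac{(b+1)\log^2(n/\delta)\log(1/\delta)}{\epsilon^2}\right).$$
*Conversely, every such private rule deletes at least $(1-\delta)b/\log_2(2n+1)$ records in expectation from some sub-database of $D$.*

Nothing is assumed about the data, and the rule need not know $b$. For $k$ counting queries, $b\le k\log_2(n+1)$. For the covariance matrix of $n\times d$ integer data bounded by $q$, we have $b=O(d^2\log(nq))$. Every directional variance, principal component and least-squares fit is then exactly that of the retained rows.

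The theorem extends to the standard discrete JL transforms. There $S$ is chosen before the random matrix is drawn, so their utility guarantees apply verbatim to the retained rows.

This generality costs time. Our rule takes exponential time, and Theorem 3.6 excludes a polynomial-time rule under a standard assumption. Our second result (Theorem 4.1) identifies when no rule is needed. Suppose the entries of an $r$-row projection are uniform, or follow any centered log-concave density. Then the projection is private once every row of the input has leverage at most $\ell$, where
$$1/\ell\ \gtrsim\ \big(\sqrt{r\log(1/\delta)}+\log(1/\delta)\big)/\epsilon .$$
This matches the best bound known for Gaussian entries. It continues to hold when only an $\tilde O(\ell)$ fraction of the entries are nonzero.

**Our technique.** Consider first a database of bits, whose sum we wish to publish. If there are many ones, then deleting a few at random acts like binomial noise, and hides whether Alice contributed a one. If there are few ones, we delete them all.

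In general no two records are equal, and a record can stand out for arithmetic reasons, like one odd number among even ones. What matters is whether Alice's contribution can be imitated by switching other records on and off. We measure this by the entropy she adds to a random subset sum. If she adds little, then random deletions again produce binomial noise in exactly her direction. If she adds a lot, then removing her lowers the entropy, which is at most $b$ to begin with. So we repeatedly remove exposed records.

The difficulty is that removals cascade, since Alice's absence may expose Bob, and his absence may expose Carol. We control the cascade by a symmetry: the cover that Alice gives Bob equals the cover that Bob gives Alice. Her total effect on all removed records therefore telescopes to the change in her own exposure, which is at most one bit.

For continuous entries we again extract one-dimensional noise in Alice's direction. Here the obstacle is that many entries lie near the edge of their support. A multiscale correction avoids those entries, and the Kadison-Singer theorem supplies many independent copies of the noise.

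**Organization.** Section 2 fixes notation. Section 3 treats exact sketches and the two lower bounds. Section 4 treats continuous projections, and Section 5 lists open problems.

### 1.1 Related Work

The Gaussian analysis of [BBDS12] was sharpened in [She19, LSS+25]. Upadhyay [Upa14] gave inputs on which several standard sparse and fast transforms are not private. He also proposed a special transform, analyzed by reduction to the Gaussian case. Lev et al. [LSS+26] follow a fast transform with a Gaussian one and added noise. Kenthapadi et al. [KKMM12] add noise after projecting. Inherent privacy is also known for cardinality sketches [SST20, DTT22]. Another problem from [BBDS12], releasing all cuts efficiently, was recently settled in [EKK+26, LM26].

The closest precedents for our main theorem combine sampling with the suppression of rare records [CM06, LQS12, BC22]. There a record hides only among identical copies, so nothing survives when all records are distinct. Noiseless privacy [BBG+11] assumes that the data are random. Private sampling [BSV21] outputs synthetic records.

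The inverse sensitivity mechanism (see [AD20]) outputs the exact statistic of a nearby database, which may contain invented records. Down-local mechanisms [FDY22, LRSS25, AAS26] evaluate a function on large subsets, but only approximate its value. Kaplan et al. [KMM+25] release the linear span of most records. We know of no earlier method that releases a general linear statistic exactly on a large subset.

Several ingredients of our proofs come from elsewhere. Removing outliers while a potential falls appears in [DV04], and private filters appear in [TCK+22, BHS23]. Telescoping the privacy loss of repeated exponential mechanisms is due to Gupta et al. [GLM+10], and was used for peeling graphs in [NV21]. Claim 3.3 is a statement of joint differential privacy [KPRU14]. Diminishing entropy increments of sums go back to [KV83], and the extraction of a Bernoulli part to [Min73]. The binomial mechanism is from [DKM+06]. Repeated Kadison-Singer halving follows [NOU16].

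## 2 Definitions, Preliminaries and Notation

**Privacy.** A database is a set of at most $n$ records, where $n$ is public. Records carry identifiers, so their contents may repeat. We write $D+a$ and $D-a$ for adding and removing a record. Throughout, $0<\epsilon\le1$ and $0<\delta\le1/2$.

For distributions $P,P'$, write $P\approx_{\epsilon,\delta}P'$ if every event $E$ satisfies $P(E)\le e^\epsilon P'(E)+\delta$ and $P'(E)\le e^\epsilon P(E)+\delta$. An algorithm is *$(\epsilon,\delta)$-differentially private* if its outputs on any two databases $D$ and $D+a$ are so related.

The relation is preserved by post-processing and by taking the same mixture on both sides. Two steps of $\approx_{\epsilon/2,\delta}$ give $\approx_{\epsilon,3\delta}$. The following standard fact is proved in the appendix.

**Fact 2.1.** *Let $\lambda=1+2\ln(1/\delta)/\epsilon$. Let $G$ be an event of probability at least $1-\delta$ under both $P$ and $P'$, on which $P'$ has a positive density $R$ with respect to $P$. If $\mathbb E_P[\mathbf 1_GR^{u}]\le1/\delta$ for $u=\pm\lambda$, then $P\approx_{\epsilon,2\delta}P'$.*

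**Linear sketches.** A *linear sketch* consists of an abelian group $\Gamma$, a map $\phi$ from records to $\Gamma$, and a finite group $\mathcal G$ of automorphisms of $\Gamma$. Record $x$ contributes $Z_x=\gamma_x\phi(x)$, where the $\gamma_x$ are independent and uniform in $\mathcal G$. The sketch of a set $S$ is
$$\mathrm{sk}(S)=\sum_{x\in S}Z_x .$$
We let $b(D)$ be the maximum, over the values of $Z=(Z_x)_{x\in D}$, of $\log_2|\{\mathrm{sk}(S):S\subseteq D\}|$.

When $\mathcal G$ is trivial, the sketch is a deterministic *linear statistic*. For JL transforms of rows $a\in\{-q,\dots,q\}^d$, take $\Gamma=\mathbb Z^{r\times d}$ and let $\mathcal G$ be the signed permutations of the $r$ rows. Put $\phi(a)=\pi a^{\mathsf T}$ for a fixed $\pi\in\{0,1\}^r$.

- If $\pi$ is all ones, this is the $\pm1$ transform [Ach03].
- If $\pi$ has a single one, it is CountSketch [CCF02].
- The cases in between are sparse JL transforms [KN14].

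In each case $b(D)\le rd\log_2(2nq+1)$.

**Entropy and exposure.** Let $Y_x$ be independent fair bits. For a set $B$ of records put
$$X_B=\sum_{x\in B}Y_xZ_x,\qquad H(B)=H(X_B\mid Z),$$
with entropy measured in bits. Translation preserves entropy. Hence, for $x\notin B$,
$$h_x(B):=H(B+x)-H(B)=I(Y_x;X_{B+x}\mid Z)\in[0,1].$$
Enlarging $B$ adds a conditionally independent summand. By data processing, $h_x(B)$ is non-increasing in $B$.

A *$\rho$-sample* of a set contains each element independently with probability $\rho$. The *exposure* of $x\in K$ is $v_x^\rho(K)=\mathbb E\,h_x(B)$, where $B$ is a $\rho$-sample of $K-x$. Let $\Phi_\rho(K)$ be the mean of $H$ on a $\rho$-sample of $K$. For $K\subseteq D$,
$$0\le\Phi_\rho(K)\le b(D),\qquad \Phi_\rho(K)-\Phi_\rho(K-x)=\rho\,v_x^\rho(K).\tag{1}$$

**Fact 2.2.** *For $x\in K$ and $a\notin K$,*
$$v_x^\rho(K)-v_x^\rho(K+a)\;=\;v_a^\rho(K+a-x)-v_a^\rho(K+a)\;\in\;[0,\rho].$$

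*Proof.* By (1), both sides equal $\rho^{-1}\big(\Phi_\rho(K)+\Phi_\rho(K+a-x)-\Phi_\rho(K-x)-\Phi_\rho(K+a)\big)$. The left side also equals $\rho\,\mathbb E[h_x(B)-h_x(B+a)]$, which lies in $[0,\rho]$. ∎

**Known theorems.** We use the following four results.

**Fact 2.3** (negative association [DR98]). *Place items independently, each into at most one of the sets $B_1,\dots,B_m$. If the $f_i$ are nonnegative non-increasing set functions, then $\mathbb E\prod_i f_i(B_i)\le\prod_i\mathbb Ef_i(B_i)$.*

**Fact 2.4** (Marcus, Spielman and Srivastava [MSS15, Cor. 1.5]). *If $\sum_i a_ia_i^{\mathsf T}=I$ and all $\|a_i\|^2\le\ell$, then the indices can be split into two parts, on each of which $\sum a_ia_i^{\mathsf T}\preceq(1/\sqrt2+\sqrt\ell)^2I$.*

**Fact 2.5** (matrix Chernoff [Tro12]). *Let $W$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $\ell$, with $\mathbb EW=\mu I$. Then $W\succeq\mu I/2$ except with probability $de^{-\mu/(8\ell)}$.*

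**Fact 2.6** ([LV07, Lemma 5.5]). *A log-concave density on $\mathbb R$ with variance $\sigma^2$ is at least $1/(8\sigma)$ at its mean.*

## 3 Publishing an Exact Linear Sketch

### 3.1 The Algorithm

The algorithm works in rounds. Each round keeps a core of well-hidden records and passes the others on to a round with twice the sampling rate.

> **Algorithm 1: Publishing a linear sketch by deletion alone**
>
> **Input:** a database $D$, a linear sketch, and parameters $n,\epsilon,\delta$.
>
> 1. Set $L=\ln(6/\delta)$, $\beta=8(L+3\ln(n+1))$, $\rho_*=\epsilon^2/(200\beta^2L)$, $m=\lceil3100L/\epsilon^2\rceil$, $J=\lceil\log_2n\rceil$ and $D_0=D$.
> 2. For $j=0,\dots,J$, set $\rho_j=2^{j-J}\rho_*$ and $K\leftarrow D_j$, and do the following.
>    - Choose an element of $K\cup\{\mathsf{stop}\}$ with probability proportional to its weight. Record $x$ has weight $\exp\big(\beta(v_x^{\rho_j}(K)-\tfrac38)\big)$, and $\mathsf{stop}$ has weight $1$.
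>    - If a record was chosen, remove it from $K$ and choose again.
>    - If $\mathsf{stop}$ was chosen, end the round with $K_j=K$ and $D_{j+1}=D_j\setminus K_j$.
> 3. Delete all of $D_{J+1}$. For every $j$, delete each record of $K_j$ independently with probability $m\rho_j/2$. Let $S$ be the remaining records.
> 4. Draw the contributions $Z_x$ and **return** $\mathrm{sk}(S)$.

The set $S$ is kept secret. Exposure is an average over $Z$, so $S$ is independent of the coins in step 4. Note that $m\rho_*\le16/\beta^2\le1$.

**Theorem 3.1.** *For every linear sketch, Algorithm 1 is $(\epsilon,\delta)$-differentially private.*

**Theorem 3.2.** *With probability at least $1-\delta$, Algorithm 1 deletes $O\big((b(D)+1)\,\epsilon^{-2}\log^2(n/\delta)\log(1/\delta)\big)$ records.*

Write $\delta_0=\delta/6=e^{-L}$. Call a run of step 2 *good* if two conditions hold:

- every removed record has exposure at least $1/4$ when it is removed;
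- every record of every core $K_j$ has exposure at most $1/2$ in that core.

Comparing weights with that of $\mathsf{stop}$, a single choice violates the first condition with probability at most $ne^{-\beta/8}$. It violates the second with probability at most $e^{-\beta/8}$. There are at most $(n+1)^2$ choices, so
$$\Pr[\text{the run is not good}]\le(n+1)^3e^{-\beta/8}=\delta_0.\tag{2}$$

*Proof of Theorem 3.2.* Let $b=b(D)$ and fix a good run. By (1), each removal in round $j$ lowers $\Phi_{\rho_j}$ by at least $\rho_j/4$. Hence $|D_{j+1}|\le4b/\rho_j$, and in particular $|D_{J+1}|\le4b/\rho_*$.

The expected number of deletions from the cores is at most
$$\frac m2\sum_j\rho_j|D_j|\le\frac m2(1+8bJ).$$
By Chernoff's bound, the actual number is at most twice this quantity, except with probability $\delta_0$. Substituting the parameters finishes the proof. ∎

**Comment.** A sketch with fixed, public hash functions is a linear statistic, so both theorems apply to it. In that case the deletions depend on the hash functions. An accuracy guarantee that needs the data to be independent of them does not transfer automatically. This is why we allow a nontrivial $\mathcal G$.

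We now prove privacy. Fix $D$ and $D+a$. A *transcript* is the sequence of choices made in step 2. Let $P'$ be its distribution on input $D+a$.

We define a second distribution $P$ on the same transcripts. When the current set is $K+a$, choose $a$ with the same probability as under $P'$. Otherwise choose from $K\cup\{\mathsf{stop}\}$, using the exposures $v_x(K)$ in place of $v_x(K+a)$. When $a$ is not in the current set, proceed as usual. Under $P$, the record $a$ has no influence on the others. Erasing it from the transcript therefore gives exactly a run on $D$.

**Claim 3.3.** $P\approx_{\epsilon/2,\,2\delta_0}P'$.

**Claim 3.4.** *Let $a\in K$, $v_a^\rho(K)\le1/2$ and $m\rho\le1$. Delete each record of $K-a$ independently with probability $m\rho/2$, and let $W$ be the sketch of the rest. Then $W\approx_{\epsilon/2,\,\delta_0}W+z$ for every possible value $z$ of $Z_a$.*

*Proof of Theorem 3.1 from the claims.* Given a transcript $\tau$, let $Q'_\tau$ be the output distribution of steps 3 and 4. Let $Q_\tau$ be the same distribution with $a$ omitted. The output on $D$ has distribution $\mathbb E_PQ_\tau$, and the output on $D+a$ has distribution $\mathbb E_{P'}Q'_\tau$.

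Let $\tau$ be good. If $a$ lies in no core, then $Q_\tau=Q'_\tau$. If $a\in K_j$, condition on the contribution of $a$ and on those of the other cores. Claim 3.4 then gives $Q_\tau\approx_{\epsilon/2,\delta_0}Q'_\tau$. Together with (2) and Claim 3.3, this yields
$$\mathbb E_PQ_\tau\ \approx_{\epsilon/2,2\delta_0}\ \mathbb E_{P'}Q_\tau\ \approx_{\epsilon/2,2\delta_0}\ \mathbb E_{P'}Q'_\tau .$$
The two steps combine to $\approx_{\epsilon,6\delta_0}$. ∎

*Proof of Claim 3.3.* Choices made while $a$ is absent, and choices of $a$ itself, have the same probability under $P$ and $P'$.

Consider a choice in round $j$ with current set $K+a$, conditioned on not choosing $a$. Let $p$ and $p'$ be its distributions under $P$ and $P'$. Put
$$\Delta(x)=\beta\big(v^{\rho_j}_x(K)-v^{\rho_j}_x(K+a)\big),\qquad\Delta(\mathsf{stop})=0.$$
Then $p'/p=e^{-\Delta}/\mathbb E_pe^{-\Delta}$. Fact 2.2 has two consequences.

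1. We have $0\le\Delta\le\eta_j$, where $\eta_j=\beta\rho_j$.
2. Removing $x$ raises the exposure of $a$ by exactly $\Delta(x)/\beta$. Exposures lie in $[0,1]$, so on *every* transcript the chosen values of $\Delta$ within one round sum to at most $\beta$.

Let $\lambda=1+4L/\epsilon\le5L/\epsilon$ and $\kappa_j=4\lambda^2\eta_j$. Our parameters give $\lambda\eta_j\le1/4$, and so $\kappa_j\le\lambda$. We claim that
$$\mathbb E_p\big[(p'/p)^ue^{-\kappa_j\Delta}\big]\le1\qquad\text{for }u=\pm\lambda.\tag{3}$$

Let $\mu=\mathbb E_p\Delta$. If $|y|\eta_j\le1$, then $e^{-y\Delta}\le1-y\Delta+y^2\eta_j\Delta$, and hence $\mathbb E_pe^{-y\Delta}\le e^{\mu(-y+y^2\eta_j)}$. Taking $y=\lambda+\kappa_j$ and using Jensen's inequality,
$$\mathbb E_pe^{-(\lambda+\kappa_j)\Delta}\le e^{-\lambda\mu}\le(\mathbb E_pe^{-\Delta})^{\lambda}.$$
Taking $y=\kappa_j-\lambda$ and then $y=1$,
$$\mathbb E_pe^{(\lambda-\kappa_j)\Delta}\le e^{\mu(\lambda-\kappa_j+\lambda^2\eta_j)}\le e^{\lambda\mu(1-\eta_j)}\le(\mathbb E_pe^{-\Delta})^{-\lambda}.$$
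These two inequalities are (3).

By (3), the product of the factors $(p'/p)^ue^{-\kappa_j\Delta}$ along the transcript has mean at most $1$ under $P$. The ratios $p'/p$ multiply to $P'/P$. The second consequence of Fact 2.2 therefore gives
$$\mathbb E_P(P'/P)^u\le\exp\Big(\beta\sum_j\kappa_j\Big)\le\exp(8\lambda^2\beta^2\rho_*)\le e^L=1/\delta_0 .$$
Now apply Fact 2.1. ∎

*Proof of Claim 3.4.* Let $t(B)$ be the total variation distance between $X_B$ and $X_B+z$. It is non-increasing in $B$. The distribution of $X_B$ is invariant under $\mathcal G$, so $t(B)$ is the same for all possible values $z$ of $Z_a$.

*A sample gives constant overlap.* Suppose a fair bit selects between two distributions at total variation distance $t$. By Pinsker's inequality, the outcome carries at least $t^2/(2\ln2)$ bits of information about that bit. Apply this to $Y_a$ conditionally on $Z$. Convexity of total variation and Jensen's inequality give $t(B)\le\sqrt{2\ln2\cdot h_a(B)}$. So for a $\rho$-sample $B$ of $K-a$,
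$$\mathbb E\,t(B)\le\sqrt{\ln2}<5/6 .$$

*Overlap gives a hidden coin.* Fix $B$ and let $f$ be the probability mass function of $X_B$. The function $g(y)=\min\{f(y),f(y+z)\}$ has total mass $1-t(B)$, and
$$\tfrac12\big(g(y)+g(y-z)\big)\le f(y).$$
Therefore $X_B$ is distributed as $V+IYz$. Here $I$ is a bit with mean $1-t(B)$, and $Y$ is a fair bit independent of $(V,I)$.

*There are many coins.* We realize the deletions as follows. Put each record of $K-a$ into one of $B_1,\dots,B_m$ with probability $\rho$ each, and into none otherwise. Then delete each record of each $B_i$ with probability $1/2$. Every $B_i$ is a $\rho$-sample. Given these sets, $W$ is the sum of the independent variables $X_{B_i}$ and an independent remainder.

Decompose each $X_{B_i}$ as above, and let $N=\sum_iI_i$. By Fact 2.3, for every $\theta>0$,
$$\mathbb Ee^{-\theta N}=\mathbb E\prod_i\big(e^{-\theta}+(1-e^{-\theta})t(B_i)\big)\le\prod_i\mathbb Ee^{-\theta I_i}.$$
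So Chernoff's lower-tail bound applies to $N$. Since $\mathbb EN\ge m/6$, we get $\Pr[N<m/12]\le e^{-m/48}\le\delta_0/2$.

Condition on everything but the hidden coins, and suppose $N\ge m/12\ge256L/\epsilon^2$. Then $W$ is a fixed element plus $\mathrm{Bin}(N,\frac12)\,z$. If $|i-N/2|\le\epsilon N/16$, the binomial probabilities of $i$ and $i\pm1$ differ by a factor of at most
$$\frac{1+\epsilon/4}{1-\epsilon/8}\le e^{\epsilon/2}.$$
By Hoeffding's inequality, the other values of $i$ have total probability at most $2e^{-N\epsilon^2/128}\le\delta_0/2$. Thus $\mathrm{Bin}(N,\frac12)\approx_{\epsilon/2,\delta_0/2}\mathrm{Bin}(N,\frac12)+1$, and the claim follows. ∎

### 3.2 Lower Bounds and Comparison with Other Algorithms

A *deletion rule* for a linear statistic is any randomized choice of $S\subseteq D$. We call it private if publishing $\mathrm{sk}(S)$ is private.

#### 3.2.1 The Number of Deletions

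**Theorem 3.5.** *Fix any linear statistic and any database $D$. There is $Q\subseteq D$ on which every $(\epsilon,\delta)$-private deletion rule deletes at least $(1-\delta)\,b(D)/\log_2(2n+1)$ records in expectation.*

*Proof.* We use the standard device of a maximal dissociated set. Let $Q\subseteq D$ be maximal among sets whose subsets all have different sums. By maximality, every $\phi(x)$ with $x\in D$ is a $\{0,\pm1\}$-combination of the contributions of $Q$. Every subset sum of $D$ is then a combination with integer coefficients in $[-n,n]$. Hence $2^{b(D)}\le(2n+1)^{|Q|}$.

On inputs contained in $Q$, the output determines $S$. The event $x\in S$ has probability $0$ on input $Q-x$, and so it has probability at most $\delta$ on input $Q$. ∎

For $k$ counting queries there is also a lower bound in terms of $\epsilon$. Take $t=\lfloor\epsilon^{-1}\ln(1+\frac{\epsilon}{2\delta})\rfloor$ copies of each unit vector in $\mathbb Z^k$, where $n\ge kt$. Without the copies of $e_i$, the $i$-th output is always zero. By group privacy, with those copies it is nonzero with probability at most $\delta(e^{t\epsilon}-1)/\epsilon\le1/2$. So $kt/2$ deletions are needed in expectation.

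#### 3.2.2 Running Time

We use the decisional Learning with Errors (LWE) assumption [Reg09] in the following form. For every polynomial $n=n(d)$ there are polynomially bounded integers $E\ge1$ and $q\ge100nE$, and an error distribution on the integers in $[-E,E]$, with this property: $n$ samples $(u_i,\langle u_i,s\rangle+e_i \bmod q)$, with $s$ and the $u_i$ uniform in $\mathbb Z_q^{d-1}$, are computationally indistinguishable from uniform.

**Theorem 3.6.** *Assume LWE, and consider the integer sum of $n$ vectors in $\{0,\dots,q-1\}^d$. Suppose a polynomial-time deletion rule retains at least $n/2$ records in expectation on every such input. Then for large $d$ it is not $(\epsilon,0.4)$-private for any $\epsilon$.*

Here $b=O(d\log d)$, while $n$ may be any polynomial in $d$.

*Proof.* Form $D$ from $n$ LWE samples by replacing the record at a random position $i$ with a uniform vector $a$. If all the samples were uniform, $i$ would be independent of $D$. So by the assumption, the rule retains $a$ with probability at least $1/2-o(1)$.

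Let $\psi(u,y)=y-\langle u,s\rangle\bmod q$, and let $|\cdot|$ denote distance to $0$ modulo $q$. Every subset sum of $D-a$ has $|\psi|\le nE$. With probability at least $0.95$ we have $|\psi(a)|>2nE$, and then every subset sum that includes $a$ has $|\psi|>nE$.

Hence, for some fixed $s$, $D$ and $i$, the event $|\psi|>nE$ has probability at least $0.45-o(1)$ on $D$ and probability $0$ on $D-a$. ∎

#### 3.2.3 Other Mechanisms

Table 1 compares ways to answer $k$ counting queries. For constant $\epsilon$, deletion alone is as accurate as Laplace noise up to logarithmic factors. Gaussian noise remains better if only numerical error matters.

| Method | Worst-case change in a count | Exact on a subset of the input? | Tractable? |
|---|---|---|---|
| Laplace noise | $\tilde O(k/\epsilon)$ | no | yes |
| Gaussian noise | $\tilde O(\sqrt k/\epsilon)$ | no | yes |
| Inverse sensitivity | $\tilde O(k/\epsilon)$ | no | not in general |
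| Sampling and thresholding of record types | $\Omega(\min\{n,2^k\})$ | yes | yes |
| Algorithm 1 | $\tilde O(k/\epsilon^2)$ | yes | no |

*Table 1: Mechanisms for $k$ counting queries.*

## 4 Publishing a Non-Gaussian Projection

### 4.1 The Algorithm

Call a random variable $\xi$ *regular* if it satisfies two conditions.

- It has mean zero, and $\mathbb Ee^{\theta|\xi|}<\infty$ for some $\theta>0$.
- Its distribution is a mixture of compactly supported $C^1$ densities $f_\omega$, whose Fisher information $\mathcal I_\omega=\int (f_\omega')^2/f_\omega$ satisfies $\Pr_\omega[\mathcal I_\omega\ge t]\le(c_1/t)^\alpha$ for some $c_1,\alpha>0$ and all $t>0$.

Every bounded unimodal density satisfies the second condition (Fact A.1). So all centered log-concave densities are regular, including the uniform density on $[-1,1]$. In this section, $c$ and $C$ denote positive constants that depend only on $\xi$ and may change from line to line.

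Call a family $(a_1,\dots,a_n;a)$ in $\mathbb R^d$ *$\ell$-flat* if
$$yy^{\mathsf T}\preceq\ell\sum_ia_ia_i^{\mathsf T}\qquad\text{for every }y\in\{a_1,\dots,a_n,a\}.$$
After restricting to the span of the $a_i$ and changing basis, this says that $\sum_ia_ia_i^{\mathsf T}=I$ and that all $n+1$ vectors have squared norm at most $\ell$. We call this *normal position*.

> **Algorithm 2: Publishing a projection with regular entries**
>
> **Input:** a matrix $A$ with $d$ columns, a number of rows $r$, and a density $p\in(0,1]$.
>
> 1. Draw a matrix $M$ with $r$ rows and independent entries. Each entry is a copy of $\xi$ with probability $p$, and is $0$ otherwise.
> 2. **Return** $MA$.

**Theorem 4.1.** *Let $\xi$ be regular. Let $A$ have rows $a_1,\dots,a_n$, and let $A'$ have the additional row $a$. Suppose $(a_1,\dots,a_n;a)$ is $\ell$-flat, where*
$$\frac1\ell\ge C\,\frac{\sqrt{r\ln(1/\delta)}+\ln(1/\delta)}\epsilon .$$
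*Suppose also that either $p=1$ or $p\ge C\ell\ln\frac{rd}{\epsilon\delta}$. Then the outputs of Algorithm 2 on $A$ and $A'$ are related by $\approx_{\epsilon,\delta}$.*

If all rows have norm at most $1$, flatness follows from $A^{\mathsf T}A\succeq I/\ell$. This can be enforced publicly by appending $\lceil1/\ell\rceil$ copies of the identity matrix.

We next apply the theorem to the graph algorithm of [BBDS12]. Given an $n$-vertex graph with weights $w_{uv}\in[0,1]$ and a parameter $w<n/2$, that algorithm forms the graph $H$ with weights $w'_{uv}=\frac wn+(1-\frac wn)w_{uv}$. It then projects the matrix with rows $\sqrt{w'_{uv}}(e_u-e_v)$.

**Corollary 4.2.** *With any regular entries, that algorithm is $(\epsilon,\delta)$-private with respect to changing one edge, provided $w\ge C(\sqrt{r\ln(1/\delta)}+\ln(1/\delta))/\epsilon$. It remains private at every density $p\ge\frac Cw\ln\frac{rn}{\epsilon\delta}$.*

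*Proof.* Let $L_n$ be the Laplacian of the complete graph. Every row $y$ satisfies $yy^{\mathsf T}\preceq\frac2nL_n$. Omit the row of the changed edge. The remaining rows have $\sum yy^{\mathsf T}\succeq\frac wn(1-\frac2n)L_n$. Together with either version of the omitted row, they form a $(4/w)$-flat family. Apply Theorem 4.1 twice, with parameters $(\epsilon/2,\delta/3)$. ∎

This $w$ is at most a constant times the one in [BBDS12]. Dense matrices with uniform entries of variance one satisfy the JL lemma [Mat08]. The cut guarantee of [BBDS12] therefore holds for them too, up to constants.

**Corollary 4.3.** *Let $\pi,\pi_1,\dots,\pi_n$ be independent unit vectors in $\mathbb R^r$, each with second moment matrix $I/r$. Let $\xi,\xi_1,\dots,\xi_n$ be independent copies of a regular variable, and put $W=\sum_i\xi_i\pi_ia_i^{\mathsf T}$. If the family is $\ell$-flat with $1/\ell\ge Cr\big(\ln(1/\delta)/\epsilon+\ln(rd/\delta)\big)$, then $W\approx_{\epsilon,\delta}W+\xi\pi a^{\mathsf T}$.*

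This covers CountSketch with uniform values in place of signs, which has one nonzero entry per column.

*Proof.* Work in normal position. By Fact 2.5, the family $(\pi_1\otimes a_1,\dots,\pi_n\otimes a_n;\pi\otimes a)$ is $2r\ell$-flat except with probability $\delta/2$. Apply Theorem 4.1 to it with a single dense row. ∎

**Comment.** None of the three hypotheses of Theorem 4.1 can simply be dropped.

- *Flatness.* Large singular values do not suffice. With uniform entries, the $1\times1$ inputs $(w)$ and $(w+1)$ force $\delta\ge1/(w+1)$. So the covariance theorem of [BBDS12], which permits long rows, does not extend verbatim.
- *Regularity.* On integer data, the $\pm1$ transform reveals $\sum_ia_i$ modulo $2$.
- *The dependence on $d$ when $p<1$.* Take $1/\ell$ copies of each $e_j$, and let $a=\mathbf 1/\sqrt d$. The first output row has no zero entry with probability at least $p$ on $A'$. On $A$, this probability is at most $\exp(-d(1-p)^{1/\ell})$.

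Theorem 4.1 follows from three claims. Put $\ell_0=\min\{1/64,\ 2^{-1/\alpha}/4\}$ and $s=1/(8\sqrt{c_1})$.

**Claim 4.4.** *If $(a_1,\dots,a_n;a)$ is $\ell_0$-flat, then $\sum_i\xi_ia_i$ is distributed as $V+sIUa$. Here $I$ is a bit with mean at least $1/2$, and $U$ is uniform on $[-1,1]$ and independent of $(V,I)$.*

**Claim 4.5.** *If the family is $\ell$-flat with $\ell\le\ell_0$, then the $a_i$ can be partitioned into at least $c/\ell$ parts, each of which is $\ell_0$-flat together with $a$.*

**Claim 4.6.** *Let $T$ be a sum of $N\ge C$ independent uniforms on $[-1,1]$. Let $\zeta$ be independent of $T$, equal to $\xi/s$ with probability $p$ and to $0$ otherwise. Let $f$ and $f_+$ be the densities of $T$ and $T+\zeta$. There is an interval $G$, on which both densities are positive, that each variable misses with probability at most $Ce^{-cN}$. Moreover, for $1\le|u|\le cN/p$,*
$$\int_Gf\,(f_+/f)^u\le1+Cu^2p^2/N^2+C|u|e^{-cN}.$$

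*Proof of Theorem 4.1 from the claims.* In both the dense and the sparse case, the hypotheses make $p/\ell$ at least a large multiple of $\ln\frac r{\epsilon\delta}$.

Consider one row of $M$. By Fact 2.5, the $a_i$ that receive nonzero entries form a $(2\ell/p)$-flat family with $a$, except with probability $de^{-p/(8\ell)}$. When $p=1$ there is no exception.

Partition these vectors by Claim 4.5, and apply Claim 4.4 to each part. Except with probability $e^{-cp/\ell}$, at least $N=\lceil cp/\ell\rceil$ parts have $I=1$. Keep the uniform variables of the first $N$ such parts, and absorb everything else into one vector. Over all $r$ rows, the exceptions have total probability at most $\delta/2$.

Condition on there being no exception, and on the absorbed vectors $V_1,\dots,V_r$. The $t$-th output row is then $V_t+sT_ta$ on $A$, and $V_t+s(T_t+\zeta_t)a$ on $A'$. The variables $T_t,\zeta_t$ are independent and distributed as in Claim 4.6.

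Let $R$ be the likelihood ratio of $(T_t+\zeta_t)_t$ to $(T_t)_t$, and let $\lambda=1+2\ln(4/\delta)/\epsilon$. The hypothesis on $\ell$ gives $\lambda\le cN/p$ and
$$\mathbb E\big[\mathbf 1_{G^r}R^{\pm\lambda}\big]\le\exp\big(Cr\lambda^2\ell^2+Cr\lambda e^{-cN}\big)\le4/\delta .$$
Each of the two vectors misses $G^r$ with probability at most $\delta/4$. Fact 2.1 gives $\approx_{\epsilon,\delta/2}$. Adding the probability of the exceptions completes the proof. ∎

*Proof of Claim 4.4.* Work in normal position. For each $i$, first draw the mixture component of $\xi_i$. Let $f_i$ be its density and $\mathcal I_i$ its Fisher information. By a quantile coupling, there are independent uniform variables $\upsilon_i\in(0,1)$ with $\mathcal I_i\le c_1\upsilon_i^{-1/\alpha}$.

*Step 1: represent $a$ using mostly smooth coordinates.* Write $\|h\|_*=(\sum_i\mathcal I_ih_i^2)^{1/2}$. We construct $h\in\mathbb R^n$, depending on the $\upsilon_i$, such that
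$$\sum_ih_ia_i=a,\qquad \mathbb E\|h\|_*\le2\sqrt{c_1}.\tag{4}$$

Let $R_j=\{i:\upsilon_i\le2^{-j}\}$ for $j\ge0$. Define $\sigma_i^{j}$ to be $0$ outside $R_j$, to be $-1$ on $R_j\setminus R_{j+1}$, and to be $+1$ on $R_{j+1}$. Starting from $y_0=a$, put
$$h_i^{j}=(1-\sigma_i^{j})\langle a_i,y_j\rangle,\qquad y_{j+1}=y_j-\sum_ih_i^{j}a_i=\sum_{i\in R_j}\sigma_i^{j}\langle a_i,y_j\rangle a_i .$$

Given $R_0,\dots,R_j$, the vector $y_j$ is fixed, and the signs on $R_j$ are independent and fair. Therefore
$$\mathbb E\|y_{j+1}\|^2\le\mathbb E\sum_i\langle a_i,y_j\rangle^2\|a_i\|^2\le\ell_0\,\mathbb E\|y_j\|^2 .$$
It follows that $\mathbb E\|y_j\|^2\le\ell_0^{j+1}$.

Almost surely some $R_j$ is empty, and then $y_{j+1}=0$. So $h=\sum_jh^j$ is a finite sum and satisfies $\sum_ih_ia_i=a$.

The vector $h^j$ vanishes on $R_{j+1}$. Outside $R_{j+1}$ we have $\mathcal I_i\le c_12^{(j+1)/\alpha}$. Also $\|h^j\|\le2\|y_j\|$. Thus
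$$\mathbb E\|h^j\|_*\le2\sqrt{c_1}\,(2^{1/\alpha}\ell_0)^{(j+1)/2}\le2\sqrt{c_1}\,2^{-(j+1)}.$$
Summing over $j$ proves (4).

*Step 2: extract a uniform segment.* Condition on the components and on the $\upsilon_i$. The vector $(\xi_i)_i$ has density $F(x)=\prod_if_i(x_i)$. The scores $f_i'/f_i$ are independent and centered, so Cauchy-Schwarz gives $\int|\partial_hF|\le\|h\|_*$.

Let $g(x)=\min_{|t|\le s}F(x+th)$. Since $F(x)-g(x)\le\int_{-s}^s|\partial_hF(x+th)|\,dt$, we have
$$\int g\ge1-2s\|h\|_* .$$
The definition of $g$ also gives $\frac1{2s}\int_{-s}^sg(x-th)\,dt\le F(x)$.

So, with probability $\int g$, we may generate $(\xi_i)_i$ by drawing a point with density proportional to $g$ and adding an independent $sUh$. Let $I$ indicate this event. By (4), $\mathbb EI\ge1-4s\sqrt{c_1}=1/2$. Finally, the map $x\mapsto\sum_ix_ia_i$ sends $h$ to $a$. ∎

*Proof of Claim 4.5.* Apply Fact 2.4 in normal position. The two parts sum to $I$, so each part has
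$$\sum a_ia_i^{\mathsf T}\succeq\big(\tfrac12-\sqrt{2\ell}-\ell\big)I\succeq\tfrac12(1-4\sqrt\ell)I .$$
Each part is therefore $2\ell/(1-4\sqrt\ell)$-flat together with $a$.

Iterate, with $\ell^{(0)}=\ell$ and $\ell^{(i+1)}=2\ell^{(i)}/(1-4\sqrt{\ell^{(i)}})$. Stop at the first $j$ with $\ell^{(j+1)}>\ell_0$. This gives $2^j$ parts, each $\ell_0$-flat.

The sequence at least doubles, so $4\sqrt{\ell^{(i)}}\le\frac12\,2^{-(j-i)/2}$ for $i\le j$. Hence $\prod_{i\le j}(1-4\sqrt{\ell^{(i)}})$ is at least an absolute constant. It follows that $\ell_0<\ell^{(j+1)}\le C2^j\ell$. ∎

*Proof of Claim 4.6.* Let $G=[-c_2N,c_2N]$ for a small constant $c_2$. The tail bounds follow from Hoeffding's inequality and the exponential moment of $\xi$.

Fix $x\in G$. Choose $\theta$ so that the density $g(y)\propto e^{\theta y}f(y)$ has mean $x$. Then $|\theta|\le C|x|/N\le1$. The density $g$ is the $N$-fold convolution of a tilted uniform density. It is log-concave with variance at most $N$, so Fact 2.6 gives $g(x)\ge1/(8\sqrt N)$.

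Uniformly over $|\theta|\le1$, the tilted uniform density is bounded below on $[-1,1]$ and has bounded variation. The modulus of its characteristic function is therefore at most
$$\min\Big\{1-c+c\Big|\frac{\sin\omega}\omega\Big|,\ \frac C{|\omega|}\Big\}\le(1+c'\omega^2)^{-1/2}.$$
For $N\ge4$ and $j=0,1,2$, Fourier inversion gives
$$\|g^{(j)}\|_\infty\le\int|\omega|^j(1+c'N\omega^2/4)^{-2}d\omega\le CN^{-(j+1)/2}.$$

Differentiate $f(x+t)/f(x)=e^{-\theta t}g(x+t)/g(x)$ twice in $t$. For all $t$, this yields
$$|f''(x+t)|\le C(\theta^2+1/N)\,e^{|\theta t|}f(x).$$

Write $f_+(x)=\mathbb Ef(x-\zeta)=(1+\Delta(x))f(x)$. Since $\mathbb E\zeta=0$, Taylor's theorem gives
$$|\Delta(x)|\le C(\theta^2+1/N)\,\mathbb E[\zeta^2e^{|\theta\zeta|}]\le\frac{Cp}N\Big(1+\frac{x^2}N\Big).$$
The last constant is uniform over all small enough $c_2$. So we may fix $c_2$, and the lower bound on $N$, to ensure that $|\Delta|\le1/2$ on $G$.

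For $|u|\ge1$ we then have
$$(1+\Delta)^u\le1+u\Delta+4u^2\Delta^2e^{2|u\Delta|}.$$
Integrate against $f$ over $G$. The linear term contributes $u\big(\Pr[T+\zeta\in G]-\Pr[T\in G]\big)$, which is at most $C|u|e^{-cN}$. The variable $T/\sqrt N$ is subgaussian with an absolute constant. So for $|u|\le cN/p$, the quadratic term contributes at most $Cu^2p^2/N^2$. ∎

### 4.2 Comparison with Other Algorithms

For unit rows, the Gaussian analyses [She19, LSS+25] require the least eigenvalue of $A^{\mathsf T}A$ to be of order $(\sqrt{r\log(1/\delta)}+\log(1/\delta))/\epsilon$. Theorem 4.1 has the same requirement up to a constant. At the lowest permitted density, Algorithm 2 uses $O(r\ell\log\frac{rd}{\epsilon\delta})$ expected multiplications per nonzero entry of $A$, compared with $r$ for a dense matrix. The fast mechanism of [LSS+26] has small explicit constants, which we have not attempted to match.

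## 5 Discussion and Open Problems

**Dependence on $\epsilon$.** For $k$ counting queries, the necessary number of deletions lies between $k/\epsilon$ and $k/\epsilon^2$, up to logarithmic factors. We do not close this gap. Our deletions within a core are independent, which yields binomial noise. Reaching $1/\epsilon$ would seem to need correlated deletions.

**Efficient deletion for structured data.** Theorem 3.6 uses records that hide an arithmetic relation. It leaves open whether Algorithm 1 has an efficient counterpart for very sparse records, such as the edges of a graph.

**Deletions for the $\pm1$ transform.** Our bound is $\tilde O(rd/\epsilon^2)$. Theorem 4.1 suggests that the dependence on $r$ could be as low as $\sqrt r$.

**Beyond linearity.** Both (1) and Fact 2.2 rely on the statistic being a sum. Is there an analogue for statistics of degree two, such as edge counts under vertex privacy?

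## Appendix A: Facts from Probability

**Proving Fact 2.1.** Markov's inequality gives
$$P'(G,\ R>e^\epsilon)\le e^{-(\lambda-1)\epsilon}\,\mathbb E_P[\mathbf 1_GR^\lambda]\le\delta,$$
$$P(G,\ R<e^{-\epsilon})\le e^{-\lambda\epsilon}\,\mathbb E_P[\mathbf 1_GR^{-\lambda}]\le\delta .$$
The complement of $G$ costs a further $\delta$ in each direction. ∎

**Fact A.1.** *Every bounded unimodal density is a mixture of compactly supported $C^1$ densities whose Fisher information satisfies $\Pr[\mathcal I\ge t]=O(t^{-1/2})$.*

*Proof.* Begin with the uniform density on $(0,1)$. Let $z(x)=\ln\frac x{1-x}$. For $j\in\mathbb Z$, put $\psi_j(x)=\cos^2\big(\frac\pi2(z(x)-j)\big)$ when $|z(x)-j|\le1$, and $\psi_j(x)=0$ otherwise. These functions are $C^1$, have compact support, and sum to $1$.

Both the integral of $\psi_j$ and the length of its support are $\Theta(e^{-|j|})$. Where $\psi_j>0$,
$$(\psi_j')^2/\psi_j\le\pi^2(z')^2=O(e^{2|j|}).$$
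So the normalized $\psi_j$ has mixture weight $\Theta(e^{-|j|})$ and Fisher information $O(e^{2|j|})$. This gives $\Pr[\mathcal I\ge t]\le Ct^{-1/2}$. By scaling, the bound for an interval of length $\Lambda$ is $Ct^{-1/2}/\Lambda$.

Now let $f$ be bounded and unimodal, and pick a uniform point under its graph. Given the height of the point, its horizontal coordinate is uniform on an interval. The length $\Lambda$ of that interval satisfies $\mathbb E[1/\Lambda]=\|f\|_\infty$. Averaging the previous bound over the height proves the fact. ∎
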